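\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\pic}{\mathrm{pic}}
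\newcommand{\Int}{\mathrm{Int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\quot}{/\!\!/}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Lifting to $\MUP$ and $\pi$-formality]{Lifting to periodic complex bordism and $\pi$-formality of the bordered Floer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipshitz and Treumann conjectured that the algebras of bordered and bordered-sutured Heegaard Floer homology are $\pi$-formal, meaning that their Hodge-de Rham spectral sequence with coefficients collapses for every bimodule. We prove this conjecture for all arc diagrams and any number of strands. We lift each of these algebras to periodic complex bordism, and then adapt an evenness argument of Devalapurkar to show that such a lift forces the collapse.
\end{abstract}

\maketitle

Let $A$ be a smooth and proper dg algebra over $\FF_2$, and let $M$ be a bounded bimodule. In \cite{LT}, Lipshitz and Treumann studied an analogue of the Hodge-de Rham spectral sequence with coefficients in $M$. They called $A$ \emph{$\pi$-formal} if this spectral sequence collapses for every bimodule, and they showed that $\pi$-formality yields a localization spectral sequence
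$$\HH(A; M\otimes^L_A M)\Rightarrow \HH(A;M).$$

Their motivating examples are the algebras $A(\cZ,k)$ of bordered Floer homology \cite{LOT1,Zarev}, which are attached to an arc diagram $\cZ$ and a number of strands $k$. For these, the spectral sequence above compares the Floer homology of a double cover with that of its base. In \cite[\S 4.2]{LT} they conjectured that every $A(\cZ,k)$ is $\pi$-formal. They verified enough cases to treat knots with a Seifert surface of genus two, and the next-to-top Alexander grading in any genus. We prove the full conjecture. The guiding idea comes from Devalapurkar \cite{Dev}: a lift to complex bordism kills Hodge-de Rham differentials, with no restriction on dimension.

\begin{recall}\label{rec:pi}
The algebras $A(\cZ,k)$ are graded by a noncommutative group rather than by $\Z$. We therefore work without gradings, in the category $\Diff$ of $\FF_2$-vector spaces with a differential $\partial$. Let $A$ be an algebra in $\Diff$. A \emph{cell} bimodule is one built by successively attaching free bimodules.

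For a bimodule $Q$, put $C(Q)=Q/[A,Q]$ and $C^{(2)}(Q)=C(Q\otimes_A Q)$. Let $\tau$ be the involution of $C^{(2)}(Q)$ which exchanges the two factors. The $\theta$-adic filtration of
$$\big(C^{(2)}(Q)[\theta^{\pm1}],\ (1+\tau)+\theta\partial\big)$$
gives a spectral sequence, natural in $Q$, whose pages have the form $E^r(Q)[\theta^{\pm1}]$.

Suppose that $Q$, without its differential, is a retract of $V\otimes A$ for some left module $V$. Then $q\mapsto q\otimes q$ is an isomorphism $C(Q)\to E^1(Q)$, since $C(V\otimes A)=V$ and $C^{(2)}(V\otimes A)=V\otimes V$. The formulas $\partial(q\otimes q)=(1+\tau)(\partial q\otimes q)$ and $\partial(\partial q\otimes q)=\partial q\otimes\partial q$ show that $d^1=0$ and $d^2=\partial$. Thus $E^3(Q)$ is the homology of $C(Q)$.

Fix a resolution $P\to A$ of the diagonal by a retract of a cell bimodule. For every bimodule $M$ we get $E^3(M\otimes_A P)=\HH(A;M)$. This is the spectral sequence ${}^{hv}E$ of \cite[\S 3]{LT}, with gradings forgotten. We say that $A$ is \emph{$\pi$-formal} if its differentials $d^r$ vanish for all $r\geq3$ and all $M$. This implies the same vanishing for graded bimodules, whatever the grading group.
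\end{recall}

Our main result is the following.

\begin{theorem}\label{main}
Let $\cZ$ be any arc diagram, let $k\geq0$, and let $A=A(\cZ,k)$.
\begin{enumerate}
\item[(a)] The algebra $A$ is $\pi$-formal.
\item[(b)] Let $M$ be a perfect bimodule. The $C_2$-Tate homology of the Hochschild complex of $M\otimes_A^LM$ is isomorphic to $\HH(A;M)\otimes\FF_2(\!(t)\!)$, naturally in $M$. In particular,
$$\dim\HH(A;M\otimes^L_AM)\geq\dim\HH(A;M).$$
\end{enumerate}
\end{theorem}

We deduce this from two statements about ring spectra. Let $\MUP$ be periodic complex bordism, with its $\E{\infty}$-structure as the Thom spectrum over $\Z\times\mathrm{BU}$. For an $\E{\infty}$-ring $K$ and a prime $p$, let $\varphi:K\to K^{tC_p}$ be the Tate-valued Frobenius of \cite{NS}. We write $\HH(A/K;M)$ for the Hochschild homology spectrum relative to $K$.

\begin{prop}\label{localization}
Let $K$ be an $\E{\infty}$-$\MUP$-algebra, and let $A$ be an $\E{1}$-$K$-algebra which is perfect as a $K$-module. Suppose that $A\simeq\cA\otimes_{\MUP}K$ for an $\E{1}$-$\MUP$-algebra $\cA$. Then for every prime $p$ there is an equivalence of $K^{tC_p}$-modules
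$$\HH(A/K;M)\otimes_{K,\varphi}K^{tC_p}\simeq\HH(A/K;M^{\otimes_Ap})^{tC_p},$$
natural in the perfect $A\otimes_KA^{\mathrm{op}}$-module $M$.
\end{prop}

Only the algebra is required to lift, and the bimodule is not. Now let $F$ be the $\E{\infty}$-ring given by the commutative dg algebra $\FF_2[v^{\pm1}]$, with $|v|=1$. Its dg modules are the objects of $\Diff$, so there is a symmetric monoidal functor $\Diff\to\Mod_F$. We use it to regard $A(\cZ,k)$ as an $\E{1}$-$F$-algebra.

\begin{prop}\label{lift}
Let $R\to F$ be a map of $\E{\infty}$-rings, and suppose that $\pi_2R$ contains a unit of $\pi_*R$. For every $\cZ$ and $k$, there is an $\E{1}$-$R$-algebra $\cA$ with $\cA\otimes_RF\simeq A(\cZ,k)$.
\end{prop}

\begin{remark}
Lidman asked whether Hendricks's spectral sequence \cite{Hendricks} for the knot Floer homology of double branched covers can be obtained by cut-and-paste methods \cite[Question 1]{LT}. As explained in the introduction to \cite{LT}, $\pi$-formality was the missing ingredient. Theorem \ref{main} therefore answers this question, and removes the genus hypothesis from \cite[Theorem 1]{LT}.

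The resulting rank inequality for knots has meanwhile been proved by Large \cite{Large} using equivariant Lagrangian Floer theory; see also \cite{HLL}. We claim no novelty for that inequality. Those results concern Floer complexes of particular Lagrangians, whereas the conjecture concerns all bimodules over $A(\cZ,k)$.
\end{remark}

\begin{remark}
The closest earlier work on the algebraic question is Lawson's \cite{Lawson}. He expressed the Tate homology in Theorem \ref{main}(b) through $\THH(A;M)$. In parallel with Mathew's proof of Kaledin's theorem \cite{Mathew}, he showed that it agrees with Hochschild homology when $\THH_*(A;M)$ is torsion-free over $\THH_*(\FF_2)$. Lemma \ref{diagonal} below is a form of his comparison. The other input to Proposition \ref{localization} is the even-cell argument by which the proof of \cite[Proposition 9]{Dev} factors $\THH(\MU)\to\THH(\FF_p)$ through $\MU$. We apply that argument to the Frobenius of $\MUP$.

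Spectral lifts of Khovanov's arc algebras were constructed in \cite{LLS}. To our knowledge, Proposition \ref{lift} is the first such construction for general bordered Floer algebras.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{localization} and \ref{lift}]
The ring $\MUP$ is the Thom spectrum of a map $\mathrm{ku}\to\pic(\Sph)$. The map $\pic(\Sph)\to\pic(F)$ factors through $\pic(\FF_2)\simeq\Z$. It is null, because forgetting the grading turns $n\mapsto\FF_2[n]$ into the constant symmetric monoidal functor $\Z\to\Diff$. The universal property of Thom spectra \cite{ACB} gives an $\E{\infty}$-map $\MUP\to F$.

The algebra $A$ is finite-dimensional, and it lifts to $\MUP$ by Proposition \ref{lift}. So Proposition \ref{localization} applies with $K=F$ and $p=2$. If $X\in\Diff$ has an involution $\tau$, then $\pi_0X^{tC_2}$ is the homology of $(X(\!(t)\!),\partial+t(1+\tau))$. Taking $\pi_0$ gives the isomorphism in (b), and the $t$-adic filtration gives the inequality.

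For (a), first let $Q$ be a finite cell bimodule. Then $C(Q)$ and $C^{(2)}(Q)$ are finite-dimensional. They are quasi-isomorphic to the Hochschild complexes of $Q$ and $Q\otimes^L_AQ$, equivariantly in the second case, through the augmentations of the cyclic bar constructions. Let $n$ be the dimension over $\FF_2(t)$ of the homology of
$$\big(C^{(2)}(Q)\otimes\FF_2(t),\ \partial+t(1+\tau)\big).$$
Extending scalars to $\FF_2(\!(t)\!)$ and using (b), we find $n=\dim\HH(A;Q)=\dim E^3(Q)$. Extending scalars instead to $\FF_2(\!(\theta)\!)$, with $\theta=t^{-1}$, we find $n=\dim E^\infty(Q)$. Indeed, $E^r(Q)$ is the Bockstein spectral sequence of a free differential module of finite rank over $\FF_2[\![\theta]\!]$. Hence $E^r(Q)$ collapses at $E^3$. So does $E^r(Q\otimes_AP)$, because $Q\otimes_AP\to Q$ induces an isomorphism on $E^3$.

An arbitrary bimodule $M$ has a cell resolution, which is the filtered union of its finite cell sub-bimodules. Every class in $E^3(M\otimes_AP)=\HH(A;M)$ therefore comes from $E^3(Q\otimes_AP)$, for some map $Q\to M$ with $Q$ a finite cell bimodule. By naturality it is a permanent cycle.
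\end{proof}

We turn to Proposition \ref{localization}. Consider pairs $(A,M)$ consisting of an $\E{1}$-ring and a bimodule. They form a symmetric monoidal $\infty$-category in which tensor products and sifted colimits are computed entrywise. The functor $\THH(A;M)$ is symmetric monoidal and preserves sifted colimits. Applying the Tate diagonal to each term of the cyclic bar construction gives a lax symmetric monoidal natural transformation
$$\THH(A;M)\to\THH(A;M^{\otimes_Ap})^{tC_p};$$
see \cite[\S\S III.3, IV.2]{NS} and \cite{Lawson}. For the pair $(K,K)$, composing with the augmentation gives an $\E{\infty}$-map $\Phi:\THH(K)\to K^{tC_p}$. It extends $\varphi$ and is natural in $K$. A $K$-linear pair is a module over $(K,K)$, so for such a pair we obtain a natural $K^{tC_p}$-linear map
\begin{equation}\label{eq:diag}
\THH(A;M)\otimes_{\THH(K),\Phi}K^{tC_p}\to\HH(A/K;M^{\otimes_Ap})^{tC_p}.
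\end{equation}

\begin{lemma}\label{diagonal}
If $A$ is perfect over $K$ and $M$ is perfect over $A\otimes_KA^{\mathrm{op}}$, then \eqref{eq:diag} is an equivalence.
\end{lemma}

\begin{proof}
The source is exact in $M$. So is the target, as in \cite[Proposition III.1.1]{NS}: a cofiber sequence of bimodules filters the $p$-fold cyclic tensor product, and the intermediate graded pieces are induced from the trivial subgroup of $C_p$.

The map is an equivalence for the pair $(K,K)$. By exactness and passage to retracts, it is one for $(K,V)$ whenever $V$ is a perfect $K$-module. In particular it is an equivalence for $(K,A)$.

Consider the map of pairs $(K,A)\to(A,A\otimes_KA)$ given on bimodules by $a\mapsto a\otimes1$. On the $p$-fold relative Hochschild homology it induces the identity of $A^{\otimes_Kp}$. It also induces an equivalence on $\THH$. Indeed, $\THH(K;V)\to\THH(A;V\otimes_KA)$ is an equivalence for every $(A,K)$-bimodule $V$, since both sides preserve colimits and the map is the identity of $A$ when $V=A\otimes K$. Thus \eqref{eq:diag} is an equivalence for $M=A\otimes_KA$, and hence for every perfect $M$.
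\end{proof}

It remains to replace $\Phi$ by a map which factors through the augmentation $\epsilon:\THH(K)\to K$. This is where complex bordism is used.

\begin{lemma}\label{even}
Let $R=\MUP$, and make $R^{tC_p}$ an $R$-algebra through $\varphi$. Then $\Phi$ and $\varphi\circ\epsilon$ are homotopic as maps of $\E{1}$-$R$-algebras $\THH(R)\to R^{tC_p}$.
\end{lemma}

\begin{proof}
There is an equivalence $\THH(R)\simeq R\otimes\Sigma^\infty_+\mathrm{U}$ of $\E{\infty}$-$R$-algebras, where $\mathrm{U}=\mathrm{B}(\Z\times\mathrm{BU})$ \cite{RSV}. Maps of $\E{1}$-$R$-algebras from $\THH(R)$ to $R^{tC_p}$ therefore correspond to pointed maps $\mathrm{BU}\to\mathrm{BGL}_1(R^{tC_p})$.

The $p$-series is not a zero divisor in $\pi_*R[\![x]\!]$, so $\pi_*R^{tC_p}=\pi_*R(\!(x)\!)/[p](x)$ is even. The homotopy groups of $\mathrm{BGL}_1(R^{tC_p})$ thus lie in odd degrees. Since $\mathrm{BU}$ has only even cells, every such pointed map is null: a nullhomotopy extends over one cell at a time. So any two maps of $\E{1}$-$R$-algebras $\THH(R)\to R^{tC_p}$ are homotopic.
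\end{proof}

\begin{proof}[Proof of Proposition \ref{localization}]
Write $R=\MUP$. By restriction of scalars, $M$ is an $\cA$-bimodule in $K$-modules. So $(\cA,M)$ is a module over the commutative algebra $(R,K)$ in pairs, and
$$(A,M)\simeq(\cA,M)\otimes_{(R,K)}(K,K).$$
Put $N=\THH(\cA;M)$ and $T=\THH(R;K)\simeq K\otimes_R\THH(R)$. Applying $\THH$ gives $\THH(A;M)\simeq N\otimes_T\THH(K)$. Let $f,g:T\to K^{tC_p}$ be the restrictions of $\Phi$ and $\varphi\circ\epsilon$ along $T\to\THH(K)$. Then
\begin{align*}
\THH(A;M)\otimes_{\THH(K),\Phi}K^{tC_p}&\simeq N\otimes_{T,f}K^{tC_p},\\
\HH(A/K;M)\otimes_{K,\varphi}K^{tC_p}&\simeq N\otimes_{T,g}K^{tC_p}.
\end{align*}
By naturality, $f$ and $g$ are the $K$-linear extensions of the two maps of Lemma \ref{even} composed with $R^{tC_p}\to K^{tC_p}$. They are therefore homotopic as $\E{1}$-maps. A choice of homotopy identifies the two right-hand sides as $K^{tC_p}$-modules, naturally in $M$. Now apply Lemma \ref{diagonal}.
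\end{proof}

We prove Proposition \ref{lift} in three steps. We replace $A(\cZ,k)$ by a smaller quasi-isomorphic algebra. We realize this algebra by CW complexes whose products are twisted by suspensions. Finally, we show that the twist is divisible by $2$ in stable cohomotopy, so that it disappears over a $2$-periodic ring.

\begin{recall}\label{rec:strands}
We follow \cite[\S 2]{Zarev}. An arc diagram $\cZ$ consists of finitely many oriented intervals, a finite set $\mathbf a$ of points on them, and a partition $E$ of $\mathbf a$ into two-element subsets, called \emph{arcs}. The usual non-degeneracy condition will play no role. Pointed matched circles are the arc diagrams with one interval.

The strands algebra is spanned by the bijections $f:S\to T$ between subsets of $\mathbf a$ such that $f(x)\geq x$ lies on the same interval as $x$. A product, written from left to right, is the composite if this is defined and the numbers of inversions add. Otherwise it is zero. The differential is the sum of all exchanges of two values which lower the number of inversions by exactly one.

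Identify subsets $s\subseteq E$ with vectors $(s_e)\in\{0,1\}^E$. The subalgebra $A(\cZ,k)$ has a basis indexed by pairs $(s,f)$, where $|s|=k$, the bijection $f:S\to T$ satisfies $f(x)>x$ for all $x$, and
\begin{equation}\label{eq:adm}
|S\cap e|\leq s_e,\qquad s'_e:=s_e-|S\cap e|+|T\cap e|\leq1\qquad\text{for all }e\in E.
\end{equation}
An arc of $s$ which misses $S$ is called \emph{stationary}. The basis element $(s,f)$ is the sum of all extensions of $f$ by one fixed point on each stationary arc. It runs from the idempotent $s$ to the idempotent $s'$.

Let $H$ be the set of segments between consecutive points of $\mathbf a$ on an interval. The \emph{weight} $w\in\N^H$ of $(s,f)$ is the sum of the segments $[x,f(x)]$. Weights add under products and are preserved by the differential. For $w\in\Z^H$ and $x\in\mathbf a$, let $i_x(w)$ and $o_x(w)$ be the coefficients of the segments just before and just after $x$; a missing segment has coefficient zero. Define $\bd w\in\Z^E$ by
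$$(\bd w)_e=\sum_{x\in e}\big(i_x(w)-o_x(w)\big).$$
For a basis element of weight $w$, we have $s'-s=\bd w$.
\end{recall}

Call a weight \emph{thin} if all its coefficients are $0$ or $1$. For pointed matched circles, the next lemma is part of the computation of the homology of the algebra in \cite[\S 4]{LOT2}.

\begin{lemma}\label{thin}
The basis elements whose weight is not thin span an acyclic differential ideal of $A(\cZ,k)$.
\end{lemma}

\begin{proof}
Only acyclicity needs proof. Filter by the number of stationary arcs. The associated graded is a sum of complexes indexed by triples $(s,S,T)$. Each is spanned by the bijections $f:S\to T$ with $f(x)>x$ for all $x$, and carries the strands differential.

Let $w$ be the weight of such a summand. At the first point $x$ of $S$ on an interval we have $o_x(w)=1$. For consecutive points $x<y$ of $S$ on an interval,
$$o_y(w)=o_x(w)+1-|T\cap(x,y]|.$$
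The largest coefficient of $w$ occurs just after a point of $S$. So if $w$ is not thin, there are consecutive $x<y$ in $S$ with $T\cap(x,y]=\emptyset$. Every $f$ then has $f(x),f(y)>y$, so exchanging these two values gives another allowed bijection.

Let $h(f)$ be the result of this exchange if $f(x)<f(y)$, and zero otherwise. When bijections are regarded as permutations, $h$ is multiplication by an elementary crossing $\sigma$, and $\partial\sigma=1$. The Leibniz rule gives $\partial h+h\partial=1$.
\end{proof}

Let $\bar A$ be the quotient by this ideal. It suffices to lift $\bar A$, which we now describe explicitly. Let $\cG$ be the category whose objects are the $k$-element subsets of $E$, and whose morphisms $s\to s'$ are the $w\in\N^H$ with $\bd w=s'-s$. Composition is addition.

For a thin morphism $w:s\to s'$, put $\Int(w)=\{x: i_x(w)=o_x(w)=1\}$. A bijection of weight $w$ without fixed points is obtained by breaking the support of $w$ at a subset $B\subseteq\Int(w)$. Its source and target are
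$$S=\{x:o_x(w)>i_x(w)\}\sqcup B,\qquad T=\{x:i_x(w)>o_x(w)\}\sqcup B.$$
Call $B$ \emph{admissible} for $(s,w)$ if $|S\cap e|\leq s_e$ for all $e$. The second condition in \eqref{eq:adm} is automatic here. Subsets of admissible sets are admissible. The algebra $\bar A$ has a basis of symbols $[s,w,B]$ with $B$ admissible.

In a thin weight, the only crossings are between a moving strand and a fixed point on a stationary arc. Resolving one breaks the moving strand at that point. Hence
\begin{equation}\label{eq:diff}
\partial[s,w,B]=\sum_x\,[s,w,B\sqcup\{x\}],
\end{equation}
where $x\in\Int(w)\setminus B$ ranges over the points for which $B\sqcup\{x\}$ is admissible.

Next let $w:s\to s'$ and $w':s'\to s''$ be such that $w+w'$ is thin, and put
$$b=b(w,w')=\{x:i_x(w)=o_x(w')=1\},\qquad c=\{x:o_x(w)=i_x(w')=1\}.$$
Then $\Int(w+w')=\Int(w)\sqcup\Int(w')\sqcup b\sqcup c$. Let $S,T$ and $S',T'$ be the sets attached to $B\subseteq\Int(w)$ and $B'\subseteq\Int(w')$. Note that $b=T\cap S'$.

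No two strands cross twice in the product of $[s,w,B]$ and $[s',w',B']$. Indeed, a fixed point $x$ which is crossed in the first factor would have to move in the second, forcing $o_x(w+w')=2$. So the product is nonzero exactly when every arc which meets both $T$ and $S'$ meets them in the same point. In that case it equals $[s,w+w',B\sqcup B'\sqcup c]$.

\begin{lemma}\label{comb}
Let $B\subseteq\Int(w)$, $B'\subseteq\Int(w')$ and $D\subseteq b$ be arbitrary subsets. Then $B\sqcup B'\sqcup D\sqcup c$ is admissible for $(s,w+w')$ if and only if $D$ is empty, $B$ and $B'$ are admissible, and $[s,w,B]\cdot[s',w',B']\neq0$.
\end{lemma}

\begin{proof}
The ``if'' direction follows from the description of the product. For the converse, the source set attached to $B\sqcup B'\sqcup D\sqcup c$ is $S\sqcup(S'\setminus b)\sqcup D$. Its admissibility says that for every arc $e$,
\begin{equation}\label{eq:count}
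|S'\cap e|-|b\cap e|+|D\cap e|\ \leq\ s_e-|S\cap e|\ =\ s'_e-|T\cap e|.
\end{equation}
Since $b\subseteq S'$, the left side is nonnegative, so $B$ is admissible. Since $b\subseteq T$, we get $|S'\cap e|\leq s'_e$, so $B'$ is admissible. If $e$ meets both $T$ and $S'$, the right side of \eqref{eq:count} is zero. Then $S'\cap e=b\cap e$ and $D\cap e=\emptyset$. So the product is nonzero, and $D$ is empty because $D\subseteq T\cap S'$.
\end{proof}

\begin{construction}\label{spaces}
Give $[0,\infty]$ the base point $\infty$ and the two further cells $\{0\}$ and $(0,\infty)$. For a thin morphism $w:s\to s'$, the smash power $[0,\infty]^{\wedge\Int(w)}$ has one cell for each subset $B\subseteq\Int(w)$, namely the locus where exactly the coordinates in $B$ vanish. The cells with $B$ not admissible form a subcomplex, together with the base point. Let $X(s,w)$ be the quotient by this subcomplex. If $w$ is not thin, let $X(s,w)$ be a point. By \eqref{eq:diff}, the reduced cellular chain complex of $X(s,w)$ over $\FF_2$ is the summand of $\bar A$ indexed by $(s,w)$.

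For a finite set $b$, let $S^b$ be the one-point compactification of $(0,\infty)^b$. When $w+w'$ is thin, define
$$m:S^{b(w,w')}\wedge X(s,w)\wedge X(s',w')\to X(s,w+w')$$
by juxtaposing coordinates and setting the coordinates in $c$ equal to zero. This formula is a face inclusion of smash powers of $[0,\infty]$. By Lemma \ref{comb}, it carries every cell which is collapsed in the source to a cell which is collapsed in the target. So $m$ is a well-defined cellular map. By the same lemma, it induces the product of $\bar A$ on cellular chains.

The spaces $X(s,0)=S^0$ are units. The maps $m$ are strictly associative with respect to the equalities
\begin{equation}\label{eq:cocycle}
b(w,w')\sqcup b(w+w',w'')=b(w',w'')\sqcup b(w,w'+w''),
\end{equation}
because both triple products are induced by the same face inclusion.
\end{construction}

The factor $S^{b(w,w')}$ prevents these spaces from defining a ring spectrum. We need some language in order to remove it.

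\begin{recall}\label{rec:twist}
A \emph{$\cG$-graded algebra} in a monoidal $\infty$-category consists of an object for each morphism of $\cG$, together with units and coherently associative products. In $\Mod_R$, the direct sum of these objects is an $\E{1}$-$R$-algebra, since $\cG$ has finitely many objects.

Let $\cP\to\cV$ be a symmetric monoidal functor whose source is an $\infty$-groupoid. Let $\mathrm B\cP$ be the $\infty$-category with one object and endomorphisms $\cP$. The action of $\cP$ on $\cV$ defines a lax symmetric monoidal functor $\mathrm B\cP\to\mathrm{Cat}_\infty$. Its Grothendieck construction \cite{Ramzi} is a symmetric monoidal functor $\cV\quot\cP\to\mathrm B\cP$ with fiber $\cV$, natural in $\cP\to\cV$. The objects of $\cV\quot\cP$ are those of $\cV$. A morphism $X\to Y$ is an object $L\in\cP$ together with a map $L\otimes X\to Y$. If $\cP\to\cV$ is constant, then $\cV\quot\cP=\cV\times\mathrm B\cP$.

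The \emph{twist} of a $\cG$-graded algebra in $\cV\quot\cP$ is its image in $\mathrm B\cP$. When $\cP$ is grouplike, the twist is a map $|\cG|\to\mathrm B^2\cP$ sending the objects of $\cG$ to the base point. A nullhomotopy relative to the objects produces a $\cG$-graded algebra in the fiber $\cV$. Since $\mathrm B^2\cP$ is simply connected, such a nullhomotopy exists as soon as the map is null.
\end{recall}

Let $\Fin$ be the groupoid of finite sets under disjoint union. Let $\CW$ be the ordinary category of finite pointed CW complexes and cellular maps, under smash product. We map $\Fin\to\CW$ by $b\mapsto S^b$. Write $\underline n=\{1,\dots,n\}$, and extend the definition of $b$ to all weights by
\begin{equation}\label{eq:b}
b(w,w')=\coprod_{x\in\mathbf a}\underline{i_x(w)}\times\underline{o_x(w')}.
\end{equation}
Ordinal sum gives bijections \eqref{eq:cocycle}. They satisfy the pentagon identity, since every bracketing of $w_1,\dots,w_n$ is thereby identified with $\coprod_{j<l}b(w_j,w_l)$. Let $m$ be constant when $w+w'$ is not thin. Construction \ref{spaces} is then a $\cG$-graded algebra $X$ in the $(2,1)$-category $\CW\quot\Fin$.

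The group completion of $\Fin$ is $\Omega^\infty\Sph$. So the twist of $X$ determines a class $\xi$ in the stable cohomotopy group $\Sph^2(|\cG|)$.

\begin{lemma}\label{twist}
The class $\xi$ is divisible by $2$.
\end{lemma}

\begin{proof}
A homomorphism $\lambda$ from a lattice $\Gamma$ to $\Z$ gives a map $\mathrm B\Gamma\to S^1$, and hence a class $\cl\lambda\in\Sph^1(\mathrm B\Gamma)$. These classes anticommute and satisfy
$$\cl\lambda^2=0,\qquad\cl{-\lambda}=-\cl\lambda,\qquad\cl{\lambda+\mu}=\cl\lambda+\cl\mu+\eta\cl\lambda\cl\mu.$$
The first identity holds because the diagonal $S^1\to S^1\wedge S^1$ is null. The last holds because the Hopf construction on the multiplication of $S^1$ is $\eta$.

The cocycle $((m,n),(m',n'))\mapsto\underline m\times\underline{n'}$ on $\N^2$ defines a class in $\Sph^2(S^1\times S^1)\cong\Z$. Its Hurewicz image is represented by the cocycle $mn'$, so it is a generator. By \eqref{eq:b}, the class $\xi$ is therefore pulled back from
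$$\pm\sum_{x\in\mathbf a}\cl{i_x}\cl{o_x}\in\Sph^2(\mathrm B\Z^H).$$
The functor $\cG\to\mathrm B\Z^H$ factors through the groupoid obtained by allowing all weights $w\in\Z^H$ in the definition of $\cG$. Each component of this groupoid is equivalent to $\mathrm B\Lambda$, where $\Lambda=\ker(\bd:\Z^H\to\Z^E)$. So it suffices to show that the displayed sum is divisible by $2$ on $\mathrm B\Lambda$.

Order the intervals of $\cZ$, so that $\mathbf a$ is totally ordered. Put $\delta_x=o_x-i_x$ and $z_x=\cl{\delta_x}$. Then $\cl{i_x}\cl{o_x}=\cl{i_x}z_x$, because $\cl{i_x}^2=0$. Also $i_x=\sum_{y<x}\delta_y$, by telescoping. Expanding $\cl{i_x}$ gives
\begin{equation}\label{eq:xi}
\sum_{x}\cl{i_x}\cl{o_x}=\sum_{n\geq2}\eta^{n-2}\sum_{x_1<\dots<x_n}z_{x_1}\cdots z_{x_n}.
\end{equation}
On $\Lambda$ we have $\delta_x=-\delta_y$, and hence $z_x=-z_y$, whenever $\{x,y\}$ is an arc. A monomial containing both points of an arc therefore vanishes. Each set of $n$ distinct arcs contributes $2^n$ monomials, which agree up to sign. A sum of an even number of signs is even, so each inner sum in \eqref{eq:xi} is divisible by $2$.
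\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Let $\cP=\Omega^\infty(\Sph/2)$. The functor $b\mapsto R\otimes\Sigma^\infty S^b$ corresponds to the map $\Sph\to\pic(R)$ which picks out $\Sigma R$. A unit of degree $2$ gives a nullhomotopy of twice this map, and hence an extension over $\Sph/2$. We obtain a commutative square of symmetric monoidal functors
$$\begin{array}{ccc}
\Fin&\longrightarrow&\CW\\
\downarrow&&\downarrow\\
\cP&\longrightarrow&\Mod_R,
\end{array}$$
whose right vertical arrow is $R\otimes\Sigma^\infty$. It carries $X$ to a $\cG$-graded algebra in $\Mod_R\quot\cP$. The twist of this algebra is the image of $\xi$ in $(\Sph/2)^2(|\cG|)$, which vanishes by Lemma \ref{twist}. Choose a nullhomotopy. By Recollection \ref{rec:twist}, we get a $\cG$-graded algebra in $\Mod_R$. Let $\cA$ be the direct sum of its components.

It remains to identify $\cA\otimes_RF$. It is obtained by the same procedure, with the same nullhomotopy, after composing the square with $\Mod_R\to\Mod_F$. We give a second description of the composite square.

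First, $\FF_2\otimes\Sigma^\infty:\CW\to\Mod_{\FF_2}$ factors symmetric monoidally through cellular chains. Indeed, the skeletal filtration lifts it to a symmetric monoidal functor into finitely filtered $\FF_2$-modules whose $n$th graded piece is concentrated in degree $n$. The brutal filtration is a symmetric monoidal equivalence from the ordinary category of bounded chain complexes to this category. This is the standard description of the heart of the Beilinson $t$-structure; see \cite[\S 3]{Raksit}.

Consequently $F\otimes\Sigma^\infty:\CW\to\Mod_F$ factors through the ungraded cellular chain functor $\CW\to\Diff$. The composite $\Fin\to\Diff$ is canonically constant, since the reduced cellular chains of $S^b$ are $\FF_2$. It therefore extends to the constant functor on $\cP$.

We now have two extensions of the same functor $\Fin\to\Mod_F$ to $\cP$: the one coming from $R$, and the constant one. Homotopy classes of extensions of a map $\Sph\to\pic(F)$ over $\Sph/2$ form a torsor under
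$$\pi_1\pic(F)=(\pi_0F)^\times=\FF_2^\times,$$
which is trivial. So the two extensions are equivalent, and we may compute $\cA\otimes_RF$ with the constant one.

With this choice the construction factors through $\Diff\quot\cP=\Diff\times\mathrm B\cP$. The first component of the image of $X$ is $\bar A$, by Construction \ref{spaces}. The nullhomotopy affects only the second component. Thus $\cA\otimes_RF\simeq\bar A$, and $\bar A\simeq A(\cZ,k)$ by Lemma \ref{thin}.
\end{proof}

We close with two comments on the lift.

\begin{remark}
Since $2\eta=0$, only the term $n=2$ of \eqref{eq:xi} survives on $\mathrm B\Lambda$. Two arcs containing points $x$ and $y$ contribute $\pm2z_xz_y$ to it if they are interleaved in $\mathbf a$, and zero otherwise. For a pointed matched circle this is twice the intersection form of the surface, which is also the commutator pairing of the grading group in \cite{LOT1}. This is why our construction needs a periodic base ring. Any $2$-periodic $\E{\infty}$-ring removes the twist, but Lemma \ref{even} uses the even cells of $\mathrm{BU}$ as well.
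\end{remark}

\begin{remark}
The algebra $\cA$ depends on a choice of nullhomotopy, and we make no uniqueness claim. We have also not lifted the modules and bimodules of bordered $3$-manifolds, because Proposition \ref{localization} does not require it. Do they lift to $\cA$, compatibly with gluing? A positive answer would give a bordered approach to Heegaard Floer homology over $\MUP$.
\end{remark}

\end{document}
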